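\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\curl}{\operatorname{curl}}

\title{Isoscattering acoustic and electromagnetic media\\ in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By cutting Euclidean space into seven wedges and regluing them, we construct in every dimension $n\ge2$ two compactly supported, piecewise constant anisotropic media that are not related by any change of variables, yet have the same resonances and unitarily equivalent scattering matrices at all frequencies. In three dimensions the same pair is isoscattering for Maxwell's equations. In the plane we also obtain a pair of isotropic real-analytic permittivities with these scattering matrices conjugate in the same way; they have short-range tails and isolated zeros.
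\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35P25, 35R30, 58J53, 78A46.}

\section{Introduction}

This work asks whether a localized inhomogeneity of the plane or of space is determined by its scattering resonances and its scattering phase. These data do not depend on the position or orientation of the scatterer, which makes them natural signatures for identifying it. The question is the exterior form of Kac's problem \cite{kac,gww}; see \cite{dh,gps} for surveys. Some special scatterers are determined, such as a ball among obstacles in $\R^3$ \cite{hz}. The known counterexamples need either topology or high dimension. Sunada's method \cite{sunada} produces isoscattering surfaces with handles or with many ends, for example of genus three with one end and of genus zero with eight ends \cite{bp,bd}. Gordon and Perry \cite{gp} found continuous families of isoscattering compactly supported perturbations of the Euclidean metric on $\R^n$ for $n\ge8$. Their method requires a two-torus of rotations, which $\R^2$ and $\R^3$ do not have. As far as we know, no such pair of metrics has been published in these two dimensions.

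Here we show that one cannot hear a penetrable scatterer in any dimension $n\geq 2$. Our two media have constant bulk modulus. Their density tensors are constant on finitely many polyhedra and equal to the identity outside a compact set. Equivalently, they are non-isometric piecewise flat metrics on $\R^n$ that are Euclidean near infinity. Their resonances coincide with multiplicities, and their scattering matrices are conjugated by one explicit unitary operator that does not depend on the frequency. For $n=3$ the same holds for the Maxwell system.

The proof uses transplantation \cite{berard,bcds} between the points and the lines of the Fano plane. These two permutation representations admit branched covers of degree seven which have genus zero and are cyclic at infinity, as is classical in the study of polynomial pairs \cite{cnc}. Such covers were recently used by Hu, Shi and Tang \cite{hst} for the Steklov problem and by Ammari and Colbrook \cite{ac} for the Neumann--Poincar\'e operator; these are the closest works to ours. Both problems concern harmonic functions in the plane, for which conformal invariance erases the branch points. That invariance is lost at nonzero frequency. We instead take the base of the cover to be a wedge of angle $2\pi/7$, so that the cover has a Euclidean end, and we keep the branch points as part of the medium. In higher dimensions we shrink the branch locus onto the axis, which keeps the perturbation compact and the underlying space equal to $\R^n$.

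Section \ref{sec-acoustic} contains the construction and the result for acoustic waves. Section \ref{sec-maxwell} treats electromagnetic waves, and Section \ref{sec-iso} gives the isotropic variant in the plane. We conclude by stating what remains open. The finite computations with permutations are listed in Appendix \ref{app-perm}, and a lemma on area-preserving maps is proved in Appendix \ref{app-area}.

\section{Isoscattering acoustic media}\label{sec-acoustic}

Let $n\ge2$. By a medium we mean a bounded measurable field $A$ of real symmetric matrices on $\R^n$ which is uniformly positive definite and equals the identity outside a compact set. It represents the inverse density, the bulk modulus being one. For $k>0$ and $f\in L^2(S^{n-1})$, the total field $u\in H^1_{loc}(\R^n)$ solves
\begin{equation}\label{eq-scat}
\left\{
\begin{array}{l}
\nabla\cdot A\nabla u+k^2u=0\quad\mbox{in }\R^n,\\[1mm]
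u-u^{in}_f\ \mbox{is outgoing},\qquad
u^{in}_f(x)=\displaystyle\int_{S^{n-1}}e^{ikx\cdot\theta}f(\theta)\,ds(\theta).
\end{array}\right.
\end{equation}
By Rellich's lemma and the Fredholm alternative, a solution exists and is unique outside a ball. We denote its far-field pattern by $\mathcal F_A(k)[f]$. The scattering matrix is $\mathcal S_A(k)=Id+c_n(k)\mathcal F_A(k)$, where $c_n(k)$ does not depend on $A$, and the scattering phase is the argument of $\det\mathcal S_A(k)$.

Let $L_A=-\nabla\cdot A\nabla$ be the self-adjoint operator in $L^2(\R^n)$ with form domain $H^1(\R^n)$. It is a black box perturbation of the Laplacian. Hence
\[
(L_A-k^2)^{-1}:L^2_{comp}\to L^2_{loc}
\]
continues meromorphically from $\Im k>0$ to $\C$ if $n$ is odd, and to the logarithmic cover of $\C\setminus\{0\}$ if $n$ is even \cite{sz,dz}. Its poles are the resonances. The multiplicity of a nonzero resonance is the rank of the residue.

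Our media will satisfy $\det A=1$, so that $L_A$ is the Laplace--Beltrami operator of the metric $A^{-1}$. Two such media are called \emph{equivalent} if there is a bi-Lipschitz homeomorphism $F$ of $\R^n$ with
\begin{equation}\label{eq-equiv}
A_2\circ F=DF\,A_1\,DF^{T}\quad\mbox{almost everywhere}.
\end{equation}
Every bi-Lipschitz change of variables that turns one equation (\ref{eq-scat}) into the other has this property. We do not require $F$ to preserve orientation or to be the identity near infinity.

We now describe the construction. Write $x=(z,y)\in\C\times\R^{n-2}$; for $n=2$ there is no variable $y$. Set
\[
\zeta=e^{2\pi i/7},\qquad R(z,y)=(\zeta z,y),\qquad
W=\{(re^{i\vartheta},y):\ r\ge0,\ 0\le\vartheta\le2\pi/7\}.
\]
The two faces of the wedge $W$ are parametrized by
\[
p^-(r,y)=(r,y),\qquad p^+(r,y)=(\zeta r,y),\qquad r\geq 0.
\]
Let $\varphi(y)=\max(0,1-|y|_\infty)$, with $\varphi=1$ if $n=2$. We divide each face into three zones,
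\[
Z_1=\{0<r<\varphi(y)\},\qquad Z_2=\{\varphi(y)<r<2\varphi(y)\},\qquad Z_3=\{r>2\varphi(y)\}.
\]
We use two triples of permutations of $\Z_7$:
\begin{equation}\label{eq-perm}
\begin{array}{lll}
\sigma_1=(1\,3)(4\,5),&\quad\sigma_2=(0\,4\,5)(1\,2\,3),&\quad\sigma_3(j)=j+1,\\[1mm]
\tau_1=(0\,1)(2\,4),&\quad\tau_2=(0\,1\,6)(2\,4\,5),&\quad\tau_3(j)=j+1.
\end{array}
\end{equation}
Let $X_\sigma$ be the quotient of $W\times\Z_7$ by the equivalence relation generated by
\begin{equation}\label{eq-glue}
(p^+(r,y),j)\sim(p^-(r,y),\sigma_l(j)),\qquad (r,y)\in\overline{Z_l},\quad l=1,2,3.
\end{equation}
The space $X_\tau$ is defined in the same way from $\tau$. We call the seven copies of $W$ tiles. Far from the origin only the third zone occurs, and there the map $(x,j)\mapsto R^jx$ identifies both spaces with Euclidean space. The first lemma says that this identification can be completed.

\begin{lem}\label{lem-flat}
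For $X=X_\sigma$ and for $X=X_\tau$ there is a bijection $\Psi:X\to\R^n$ such that each map $\Psi_j=\Psi(\cdot,j):W\to\R^n$ has the following properties:
\begin{enumerate}
\item[(i)] it is continuous, and affine on each piece of a finite partition of $W$ into convex polyhedra;
\item[(ii)] $|\det D\Psi_j|=1$ on each piece;
\item[(iii)] $\Psi_j=R^j$ outside a compact set.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $n=2$, and take $X=X_\sigma$. Let $D\subset W$ be the triangle with corners $0,3,3\zeta$. We regard it as a polygon with the seven vertices $0,1,2,3,3\zeta,2\zeta,\zeta$. The image $K$ of $D\times\Z_7$ in $X$ is obtained by gluing edges of polygons in pairs, so it is a compact surface with boundary. It is connected because $\sigma_3$ is a seven-cycle.

The surface $K$ has $7$ faces, $21$ interior edges, $7$ boundary edges and $7$ boundary vertices. Its vertices at $r=0$, $1$ and $2$ correspond to the cycles of $\sigma_1$, $\sigma_2^{-1}\sigma_1$ and $\sigma_3^{-1}\sigma_2$, respectively. By Lemma \ref{lem-perm}(iii), each of these permutations has five cycles. Thus the Euler characteristic of $K$ is $22-28+7=1$, and $K$ is a disk. The count for $X_\tau$ is the same.

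Let $Q=\bigcup_jR^jD$, a regular heptagon. Any two piecewise linear disks are piecewise linearly homeomorphic \cite{moise}, and a piecewise linear homeomorphism of $\partial Q$ extends to $Q$ by coning. So there is a piecewise affine homeomorphism $h:K\to Q$ with $h(z,j)=\zeta^jz$ on $\partial K$. The function $m=|\det Dh^{-1}|$ is constant on the triangles of some triangulation of $Q$, and its integral is $7|D|=|Q|$. By composing $h$ with the map of Lemma \ref{lem-area}, we may assume that $h$ preserves area. We extend it by $h(z,j)=\zeta^jz$ outside $K$. This proves the lemma for $n=2$.

For $n\ge3$, the slice of $X$ at a fixed $y$ is the surface just considered, dilated by $\varphi(y)$, if $\varphi(y)>0$. It is the Euclidean plane if $\varphi(y)=0$. We define
\[
\Psi_j(z,y)=\begin{cases}
\big(\varphi(y)\,h(z/\varphi(y),j),\,y\big),&\varphi(y)>0,\\
(\zeta^jz,\,y),&\varphi(y)=0.
\end{cases}
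\]
Then $\Psi$ is a bijection on every slice. Since $h(z,j)-\zeta^jz$ is bounded and vanishes outside $D$, the map $\Psi_j$ is continuous and satisfies (iii). The cube $\{|y|_\infty\le1\}$ is a finite union of pyramids on which $\varphi$ is affine. If $h(z,j)=Bz+b$ on a convex polygon $E$, with $B$ real linear, then
\[
\Psi_j(z,y)=(Bz+\varphi(y)b,\ y)\qquad\mbox{for } z\in\varphi(y)E.
\]
Over each pyramid this is an affine map of a convex polyhedron, with determinant $\det B=\pm1$. This gives (i) and (ii).
\end{proof}

Let $\Psi^\sigma$ and $\Psi^\tau$ be the maps of Lemma \ref{lem-flat}. Our two media are defined almost everywhere by
\begin{equation}\label{eq-media}
A_\sigma\circ\Psi^\sigma_j=D\Psi^\sigma_j\,(D\Psi^\sigma_j)^T,\qquad
A_\tau\circ\Psi^\tau_j=D\Psi^\tau_j\,(D\Psi^\tau_j)^T,\qquad j\in\Z_7.
\end{equation}
Each is constant on the pieces of a finite polyhedral partition of $\R^n$, has determinant one, and equals the identity outside a compact set. We put
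\[
V_\sigma=\big\{v\in H^1(W;\C^7):\ v_j\circ p^+=v_{\sigma_l(j)}\circ p^-\ \mbox{a.e. on } Z_l\ \mbox{for all } j,l\big\},
\]
and define $V_\tau$ likewise.

\begin{lem}\label{lem-pull}
The map $\Phi_\sigma[u]=(u\circ\Psi^\sigma_j)_{j\in\Z_7}$ is unitary from $L^2(\R^n)$ onto $L^2(W;\C^7)$. It takes $H^1(\R^n)$ onto $V_\sigma$, and
\[
\int_{\R^n}A_\sigma\nabla u\cdot\nabla\bar u\,dx=\sum_{j}\int_W|\nabla(u\circ\Psi^\sigma_j)|^2dx .
\]
The same holds for $\tau$.
\end{lem}

\begin{proof}
Unitarity and the energy identity follow by changing variables on each affine piece. The images of these pieces form a finite partition of $\R^n$ into convex polyhedra. A function that is $H^1$ on each of them lies in $H^1(\R^n)$ exactly when its traces agree on all their $(n-1)$-dimensional intersections. Since $\Psi^\sigma$ is a bijection on $X_\sigma$, such an intersection comes, up to a set of dimension at most $n-2$, either from the interior of one tile or from one of the identifications (\ref{eq-glue}) on an open zone. Agreement on intersections of the first kind means that $\Phi_\sigma[u]\in H^1(W;\C^7)$. Agreement on those of the second kind is the condition defining $V_\sigma$.
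\end{proof}

The transplantation is given by the numbers
\begin{equation}\label{eq-td}
t_d=\frac{1+2\sqrt2}{7}\quad(d=1,2,4),\qquad t_d=\frac{2-3\sqrt2}{14}\quad(d=0,3,5,6).
\end{equation}

\begin{lem}\label{lem-T}
The matrix $T=(t_{j-i})_{i,j\in\Z_7}$ is orthogonal and satisfies
\begin{equation}\label{eq-intertwine}
T_{\tau_l(i),\sigma_l(j)}=T_{i,j},\qquad l=1,2,3.
\end{equation}
Consequently $v\mapsto Tv$ maps $V_\sigma$ onto $V_\tau$.
\end{lem}

\begin{proof}
Let $\ell_i=\{i+1,i+2,i+4\}$. Let $M_{i,j}=1$ if $j\in\ell_i$ and $M_{i,j}=0$ otherwise, and let $J$ be the matrix of ones. Then $T=(M-\beta J)/\sqrt2$ with $\beta=(3-\sqrt2)/7$. By Lemma \ref{lem-perm}(i) we have $MM^T=2I+J$, and clearly $MJ=JM^T=3J$. Therefore
\[
2\,TT^T=2I+(1-6\beta+7\beta^2)J=2I.
\]
By Lemma \ref{lem-perm}(ii), the identity (\ref{eq-intertwine}) holds for $M$. It holds trivially for $J$, and hence for $T$. If $v\in V_\sigma$, then on $Z_l$
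\[
(Tv)_i\circ p^+=\sum_jT_{\tau_l(i),\sigma_l(j)}\,v_{\sigma_l(j)}\circ p^-=(Tv)_{\tau_l(i)}\circ p^- .
\]
So $Tv\in V_\tau$. The same computation with $T^{-1}=T^T$ gives the reverse inclusion.
\end{proof}

Since $R^7=Id$ and $T$ is an orthogonal circulant matrix, the operator
\begin{equation}\label{eq-U}
\mathcal U[f]=\sum_{d\in\Z_7}t_d\,f\circ R^d
\end{equation}
is unitary on $L^2(S^{n-1})$.

It remains to tell the two spaces apart. We define the distance between two points of $X_\sigma$ or $X_\tau$ as the infimum of the lengths of chains of segments joining them, each segment lying in one tile. By Lemma \ref{lem-flat}, the maps $\Psi^\sigma$ and $\Psi^\tau$ are bi-Lipschitz for this distance.

\begin{lem}\label{lem-noniso}
The metric spaces $X_\sigma$ and $X_\tau$ are not isometric.
\end{lem}

\begin{proof}
In either space, let $\Sigma$ be the closed set of points of the faces at which $r\in\{0,\varphi(y),2\varphi(y)\}$. It has dimension $n-2$. Near a point outside $\Sigma$, the space is a ball in one tile or two half-balls glued along a face, so it is isometric to a Euclidean ball. The map $P(z,y)=(z^7,y)$ is invariant under $R$. It is therefore well defined and continuous on both spaces, and it is a polynomial in these Euclidean charts. Suppose that $G:X_\sigma\to X_\tau$ is an isometry.

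Step 1. Under the identification $(x,j)\mapsto R^jx$, the restriction of $G$ to the exterior of a large ball is a local isometry of a connected open subset of $\R^n$. It thus coincides with a rigid motion $g$. We claim that
\begin{equation}\label{eq-continuation}
P(G(x,j))=P(gR^jx)\qquad\mbox{for all } x\in W,\ j\in\Z_7.
\end{equation}
This holds for large $|x|$. The left side is real analytic in the interior of $W$ away from $G^{-1}(\Sigma)$. That set is closed and has Hausdorff dimension at most $n-2$, so it does not disconnect the interior of $W$. Hence (\ref{eq-continuation}) follows by analytic continuation and continuity.

Step 2. The permutation $\sigma_1$ fixes $0$ and $6$. For these two tiles, (\ref{eq-glue}) and (\ref{eq-continuation}) give
\[
P(g(\zeta r,y))=P(g(r,y))=P(g(\zeta^{-1}r,y))
\]
on $Z_1$, and hence for all $(r,y)$, as these are polynomials. The points $1,\zeta,\zeta^{-1}$ are not collinear, so the $y$-component of $g$ does not depend on $z$. Since $g$ is a rigid motion, it follows that $g(z,y)=(g_0(z),g_1(y))$, where $g_0(z)=\alpha z+b$ or $g_0(z)=\alpha\bar z+b$ with $|\alpha|=1$. Comparing the coefficients of $r^6$ in $(\alpha\zeta r+b)^7=(\alpha r+b)^7$, we find $b=0$.

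Step 3. Let $q\in X_\sigma$ be the class of $(p^+(2,0),0)$. Since $\sigma_2(0)=\sigma_3(3)=4$ and $\sigma_2(3)=\sigma_3(0)=1$, the point $q$ lies on a face of each of the tiles $0,1,3,4$. A small ball around $q$ therefore has at least twice the Euclidean volume, so $G(q)\in\Sigma$. By (\ref{eq-continuation}), $P(G(q))=(2^7\alpha^7,g_1(0))$. On $\Sigma$ the values of $P$ have the form $(r^7,y)$ with $0\le r\le2\varphi(y)$. We conclude that $\alpha^7=1$ and $g_1(0)=0$.

Step 4. Write $\alpha=\zeta^a$ and restrict to $y=0$. The interior of the sector is connected. So, if $g_0(z)=\alpha z$, then (\ref{eq-continuation}) and the form of $G$ near infinity show that
\[
G(z,j)=(z,\rho(j)),\qquad\rho(j)=j+a.
\]
Continuity across the faces gives $\tau_l=\rho\,\sigma_l\,\rho^{-1}$. If $g_0(z)=\alpha\bar z$, we obtain in the same way
\[
G(z,j)=(\zeta\bar z,\rho(j)),\qquad\rho(j)=a-1-j.
\]
Now the two faces are exchanged, and $\tau_l=\rho\,\sigma_l^{-1}\rho^{-1}$.

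In both cases $\rho$ maps the fixed points of $\sigma_l$ onto those of $\tau_l$. For $l=2$ this means $\rho(6)=3$, so that $\rho(j)=j+4$ or $\rho(j)=2-j$. The fixed set $\{0,2,6\}$ of $\sigma_1$ is then sent to $\{3,4,6\}$ or to $\{0,2,3\}$. But the fixed set of $\tau_1$ is $\{3,5,6\}$, a contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm-main}
For every $n\ge2$, the piecewise constant media $A_\sigma$ and $A_\tau$ of (\ref{eq-media}) have the following properties:
\begin{enumerate}
\item[(i)] they have the same resonances, with the same multiplicities;
\item[(ii)] $\mathcal S_{A_\tau}(k)=\mathcal U\,\mathcal S_{A_\sigma}(k)\,\mathcal U^*$ for all $k>0$, with $\mathcal U$ given by (\ref{eq-U}); in particular they have the same scattering phase;
\item[(iii)] they are not equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1. Set $\mathcal T=\Phi_\tau^{-1}\,T\,\Phi_\sigma$. By Lemmas \ref{lem-pull} and \ref{lem-T}, this operator is unitary on $L^2(\R^n)$, maps $H^1(\R^n)$ onto itself, and carries the quadratic form of $L_{A_\sigma}$ to that of $L_{A_\tau}$. Hence
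\begin{equation}\label{eq-resolvent}
(L_{A_\tau}-k^2)^{-1}=\mathcal T\,(L_{A_\sigma}-k^2)^{-1}\,\mathcal T^{-1},\qquad\Im k>0.
\end{equation}

Step 2. By Lemma \ref{lem-flat}(iii) there is a ball $B$ centered at the origin such that, for $x=R^iw\notin B$ with $w\in W$,
\begin{equation}\label{eq-exterior}
\mathcal T[u](x)=\sum_jt_{j-i}\,u(R^jw)=\sum_dt_d\,u(R^dx).
\end{equation}
After enlarging $B$, every radial function $\chi$ that is constant on $B$ satisfies $\chi\circ\Psi_j^\sigma=\chi\circ\Psi_j^\tau=\chi$ on $W$. So $\mathcal T$ commutes with multiplication by $\chi$. It follows that $\mathcal T$ acts bijectively on $L^2_{comp}$, $L^2_{loc}$, $H^1_{comp}$ and $H^1_{loc}$. The identity (\ref{eq-resolvent}) therefore persists under meromorphic continuation, and corresponding Laurent coefficients of the two resolvents have the same rank. This proves (i).

Step 3. Let $u$ solve (\ref{eq-scat}) for $A_\sigma$ with density $f$. Since $\mathcal T$ preserves both terms of the weak formulation and the space of test functions, $\mathcal T[u]$ solves the differential equation for $A_\tau$. We have $u_f^{in}\circ R^d=u^{in}_{f\circ R^d}$, and rotations preserve the radiation condition. By (\ref{eq-exterior}), $\mathcal T[u]$ thus solves (\ref{eq-scat}) for $A_\tau$ with density $\mathcal U[f]$, and its far-field pattern is $\mathcal U\mathcal F_{A_\sigma}(k)[f]$. Hence $\mathcal F_{A_\tau}(k)\,\mathcal U=\mathcal U\,\mathcal F_{A_\sigma}(k)$, which is (ii).

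Step 4. Suppose that $F$ satisfies (\ref{eq-equiv}) with $A_1=A_\sigma$ and $A_2=A_\tau$. Put $G=(\Psi^\tau)^{-1}\circ F\circ\Psi^\sigma$. For $q\in X_\tau$, let $w$ be the Lipschitz function on $\R^n$ given by $w\circ\Psi^\tau=\operatorname{dist}(q,\cdot)$. The distance function is $1$-Lipschitz on each tile, so $A_\tau\nabla w\cdot\nabla w\le1$ almost everywhere. The chain rule and (\ref{eq-equiv}) give
\[
A_\sigma\nabla(w\circ F)\cdot\nabla(w\circ F)\le1\quad\mbox{almost everywhere}.
\]
Since $W$ is convex, $\operatorname{dist}(q,G(\cdot))$ is $1$-Lipschitz on each tile of $X_\sigma$, and hence on $X_\sigma$. As $q$ is arbitrary, $G$ does not increase distances. The same is true of $G^{-1}$, so $G$ is an isometry. This contradicts Lemma \ref{lem-noniso} and proves (iii).
\end{proof}

We add three comments on this theorem.

\begin{rmk}
Replacing $A(x)$ by $A(x/\delta)$ for both media gives a pair whose inhomogeneities lie in an arbitrarily small ball and which has the same material constants.
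\end{rmk}

\begin{rmk}
On functions with angular dependence $e^{im\vartheta}$, the operator $\mathcal U$ is multiplication by $1$ if $m\equiv0$, by $(-1+i\sqrt7)/\sqrt8$ if $m\equiv1,2,4$, and by $(-1-i\sqrt7)/\sqrt8$ if $m\equiv3,5,6$ modulo $7$. In the usual basis of cylindrical or spherical harmonics, the two scattering matrices therefore have the same diagonal, and all their corresponding entries have the same modulus. Measuring the power scattered from each partial wave into each other one, at all frequencies, does not distinguish the two media.
\end{rmk}

\begin{rmk}
The matrix $T$ commutes with multiplication by scalar functions on $W$. Conclusions (i) and (ii) therefore remain true if the density and the bulk modulus are multiplied by the same positive functions in every tile, provided these are bounded above and below and equal to one near infinity.
\end{rmk}

\section{The electromagnetic case}\label{sec-maxwell}

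We now take $n=3$ and consider the electromagnetic medium whose permittivity and permeability both equal $A$. For a tangential field $f$ on $S^2$, the electric field solves
\begin{equation}\label{eq-maxwell}
\left\{
\begin{array}{l}
\curl A^{-1}\curl E-k^2AE=0\quad\mbox{in }\R^3,\\[1mm]
E-\displaystyle\int_{S^2}e^{ikx\cdot\theta}f(\theta)\,ds(\theta)\ \mbox{ satisfies the Silver--M\"uller condition}.
\end{array}\right.
\end{equation}
Let $M_A$ be the self-adjoint operator associated with the form $\int A^{-1}\curl E\cdot\curl\bar E$ on $H(\curl,\R^3)$, in the space $L^2(\R^3;\C^3)$ with squared norm $\int AE\cdot\bar E$. The far-field operator, the scattering matrix and the resonances are defined from (\ref{eq-maxwell}) and $(M_A-k^2)^{-1}$ as before, with the compactness theorem of Weber \cite{weber} in place of the compact Sobolev embedding.

A change of variables $F$ replaces $A$ by $DF\,A\,DF^T/|\det DF|$. Between media of determinant one this forces $|\det DF|=1$, so equivalence is again expressed by (\ref{eq-equiv}). The duality that exchanges permittivity and permeability leaves our media unchanged.

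\begin{thm}\label{thm-maxwell}
The non-equivalent electromagnetic media $\varepsilon=\mu=A_\sigma$ and $\varepsilon=\mu=A_\tau$ in $\R^3$ have the same resonances, with the same multiplicities. For all $k>0$, their scattering matrices are conjugated by the unitary operator
\[
f\mapsto\sum_{d\in\Z_7}t_d\,R^{-d}(f\circ R^d).
\]
\end{thm}

\begin{proof}
Step 1. We pull back $E$ as a one-form, setting $v_j=(D\Psi^\sigma_j)^T(E\circ\Psi^\sigma_j)$. On each affine piece we have $\curl v_j=\pm(D\Psi^\sigma_j)^{-1}(\curl E)\circ\Psi^\sigma_j$. By (\ref{eq-media}),
\[
\int_{\R^3}A_\sigma E\cdot\bar E=\sum_j\int_W|v_j|^2,\qquad
\int_{\R^3}A_\sigma^{-1}\curl E\cdot\curl\bar E=\sum_j\int_W|\curl v_j|^2 .
\]
A field that is in $H(\curl)$ on each piece of a finite polyhedral partition is globally in $H(\curl)$ exactly when its tangential traces agree on the interfaces. It suffices to test this away from the edges, which have zero $H^1$-capacity. As in Lemma \ref{lem-pull}, it follows that $E\in H(\curl,\R^3)$ if and only if every $v_j$ lies in $H(\curl,W)$ and
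\[
(p^+)^*v_j=(p^-)^*v_{\sigma_l(j)}\quad\mbox{as distributions on } Z_l,\qquad l=1,2,3.
\]
Here $(p^\pm)^*$ denotes the tangential trace, that is, the pull-back of the one-form to the face. The same statements hold for $\tau$.

Step 2. By (\ref{eq-intertwine}), the matrix $T$, acting on the index $j$, converts these conditions for $\sigma$ into those for $\tau$, and $T^{-1}$ converts them back. Since $T$ is orthogonal, we obtain a unitary operator $\mathcal T$ with $M_{A_\tau}=\mathcal TM_{A_\sigma}\mathcal T^{-1}$. It commutes with radial cutoffs that are constant on a large ball. Outside that ball,
\[
\mathcal T[E](x)=\sum_dt_d\,R^{-d}E(R^dx).
\]
Rotations act in this way on incident fields and on far-field patterns, and they preserve the Silver--M\"uller condition. Steps 2 and 3 of the proof of Theorem \ref{thm-main} now apply without change. Non-equivalence is Theorem \ref{thm-main}(iii).
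\end{proof}

\section{Isotropic media in the plane}\label{sec-iso}

For $n=2$ we can trade compact support for isotropy and analyticity by using conformal coordinates in place of Lemma \ref{lem-flat}. We consider
\begin{equation}\label{eq-iso}
\Delta u+k^2\varepsilon(w)u=0,\qquad w\in\C,
\end{equation}
where $\varepsilon$ is real and bounded and $\varepsilon(w)=1+O(|w|^{-2})$. For fixed $k$ this is a Schr\"odinger equation with a short-range potential. Write $u\simeq\tilde u$ if
\[
\lim_{s\to\infty}\frac1s\int_{s_0<|w|<s}|u-\tilde u|^2=0
\]
for some $s_0$. We use the following fact \cite[Chapter 6]{yafaev}. For each $f_-\in L^2(S^1)$ there are a unique $f_+\in L^2(S^1)$ and a unique solution $u\in H^2_{loc}$ of (\ref{eq-iso}) such that
\begin{equation}\label{eq-asym}
u\simeq|w|^{-1/2}\Big(e^{-ik|w|}f_-(w/|w|)+e^{ik|w|}f_+(w/|w|)\Big).
\end{equation}
The map $f_-\mapsto f_+$ is the scattering matrix, up to a constant factor and the antipodal map. Both of these commute with $\mathcal U$.

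\begin{lem}\label{lem-poly}
For $X=X_\sigma$ and for $X=X_\tau$ there are a homeomorphism $w:X\to\C$, holomorphic in $z$ on each tile, and a polynomial $p$ of degree seven such that
\[
z^7=p(w(z,j)),\qquad w(z,j)=\zeta^jz+O(|z|^{-1})\quad\mbox{as } z\to\infty.
\]
The polynomial $p$ has six critical points, and its critical values are $0$, $1$ and $2^7$.
\end{lem}

\begin{proof}
The map $z^7:X\to\C$ is a branched covering of degree seven, and it makes $X$ a Riemann surface. By Lemma \ref{lem-perm}(iii), it has two simple branch points over each of $0$, $1$ and $2^7$, and no others. It is totally ramified over infinity. By Lemma \ref{lem-flat}, adding one point to $X$ gives a sphere. In a uniformizing coordinate $w$, the function $z^7$ is thus a polynomial of degree seven. An affine change of $w$ makes it monic with no term in $w^6$. Near infinity $\zeta^jz$ is a holomorphic seventh root of $p(w)$. After multiplying $w$ by a power of $\zeta$, this root is $w+O(|w|^{-1})$.
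\end{proof}

We denote these objects by $w_\sigma,p_\sigma$ and $w_\tau,p_\tau$, and we set
\[
\varepsilon_\sigma=\frac{|p_\sigma'|^2}{49\,(1+|p_\sigma|^2)^{6/7}},\qquad
\varepsilon_\tau=\frac{|p_\tau'|^2}{49\,(1+|p_\tau|^2)^{6/7}} .
\]
Both functions are real analytic on $\R^2$, positive except at six points, and equal to $1+O(|w|^{-2})$ at infinity.

\begin{thm}\label{thm-iso}
For every $k>0$, the scattering matrices of $\varepsilon_\sigma$ and $\varepsilon_\tau$ are conjugated by $\mathcal U$. No rigid motion of the plane, orientation preserving or not, carries $\varepsilon_\sigma$ to $\varepsilon_\tau$.
\end{thm}

\begin{proof}
Step 1. In the Euclidean charts of $X_\sigma\setminus\Sigma$ and of $X_\tau\setminus\Sigma$, equation (\ref{eq-iso}) takes the same form,
\begin{equation}\label{eq-chart}
\Delta_zv+k^2|z|^{12}(1+|z|^{14})^{-6/7}v=0.
\end{equation}
Let $u$ solve (\ref{eq-iso}) for $\varepsilon_\sigma$. Define $\tilde u$ by
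\[
\tilde u(w_\tau(z,i))=\sum_jT_{i,j}\,u(w_\sigma(z,j)).
\]
Consider the chart of $X_\tau$ formed by the tiles $i$ and $\tau_l(i)$ along $Z_l$. By (\ref{eq-intertwine}), in this chart $\tilde u$ is a single linear combination of the functions $u$ read in the charts formed by the tiles $j$ and $\sigma_l(j)$. So $\tilde u$ solves (\ref{eq-chart}) off the finite set $\Sigma$. It is locally bounded, so these singularities are removable, and $\tilde u$ solves (\ref{eq-iso}) for $\varepsilon_\tau$.

Step 2. Near infinity we have $\tilde u=\sum_dt_d\,u\circ\kappa_d$, where $\kappa_d$ is holomorphic and $\kappa_d(w)=\zeta^dw+O(|w|^{-1})$. The Jacobian of $\kappa_d$ tends to one, so composition with $\kappa_d$ preserves the relation $\simeq$. Up to $\simeq$, it replaces $f_\pm$ by $f_\pm\circ R^d$ on the right side of (\ref{eq-asym}). This is clear for continuous $f_\pm$ because $|\kappa_d(w)|-|w|\to0$, and it follows in general by density. Hence $\tilde u$ satisfies (\ref{eq-asym}) with $\mathcal U[f_\pm]$ in place of $f_\pm$. This proves the first assertion.

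Step 3. Away from the zeros of $p'$, both media satisfy
\[
-\varepsilon^{-1}\Delta\log\varepsilon=168\,(1+|p|^2)^{-8/7}.
\]
If $\varepsilon_\tau\circ g=\varepsilon_\sigma$ for a rigid motion $g$, it follows that $|p_\tau\circ g|=|p_\sigma|$. Thus $p_\tau\circ g$ equals $\gamma p_\sigma$ or $\gamma\overline{p_\sigma}$ for a constant $\gamma$ with $|\gamma|=1$. Comparing critical values gives $\gamma=1$. The homeomorphism $w_\tau^{-1}\circ g\circ w_\sigma$ therefore preserves or conjugates the function $z^7$. The interiors of the tiles are the components of the set where $z^7\notin[0,\infty)$. So this homeomorphism maps tiles to tiles by $z\mapsto z$ or $z\mapsto\zeta\bar z$, and it is an isometry. This contradicts Lemma \ref{lem-noniso}.
\end{proof}

\section{Concluding remarks}

We have shown that the resonances, the scattering phase, and even the unitary equivalence class of the whole family of scattering matrices fail to determine a bounded, compactly supported acoustic medium in $\R^2$ or $\R^3$. The same failure occurs for electromagnetic media in $\R^3$. The compactly supported examples are discontinuous and anisotropic, because the spaces $X_\sigma$ and $X_\tau$ have cone singularities. The isotropic examples are analytic, but they have tails and isolated zeros. Our results do not settle the question for smooth compactly supported metrics in these two dimensions, for compactly supported isotropic media, or for sound-soft or sound-hard obstacles in a homogeneous background.

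\appendix

\section{Some identities for the permutations}\label{app-perm}

The sets $\ell_i=\{i+1,i+2,i+4\}\subset\Z_7$ are the lines of the Fano plane. Permutations are composed from right to left.

\begin{lem}\label{lem-perm}
The permutations (\ref{eq-perm}) and the lines $\ell_i$ have the following properties:
\begin{enumerate}
\item[(i)] two distinct lines have exactly one common point;
\item[(ii)] $\sigma_l(\ell_i)=\ell_{\tau_l(i)}$ for all $i$ and $l$;
\item[(iii)] each of $\sigma_1$, $\sigma_2^{-1}\sigma_1$, $\sigma_3^{-1}\sigma_2$, $\tau_1$, $\tau_2^{-1}\tau_1$, $\tau_3^{-1}\tau_2$ has two cycles of length two and three fixed points.
\end{enumerate}
\end{lem}

\begin{proof}
Every nonzero residue modulo $7$ is a difference of two elements of $\{1,2,4\}$ in exactly one way, which gives (i). Assertion (ii) is clear for $l=3$. For $l=1,2$ it is read from the following table.
\[
\begin{array}{cccc}
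\toprule
i&\ell_i&\sigma_1(\ell_i)&\sigma_2(\ell_i)\\
\midrule
0&\{1,2,4\}&\{3,2,5\}=\ell_1&\{2,3,5\}=\ell_1\\
1&\{2,3,5\}&\{2,1,4\}=\ell_0&\{3,1,0\}=\ell_6\\
2&\{3,4,6\}&\{1,5,6\}=\ell_4&\{1,5,6\}=\ell_4\\
3&\{4,5,0\}&\{5,4,0\}=\ell_3&\{5,0,4\}=\ell_3\\
4&\{5,6,1\}&\{4,6,3\}=\ell_2&\{0,6,2\}=\ell_5\\
5&\{6,0,2\}&\{6,0,2\}=\ell_5&\{6,4,3\}=\ell_2\\
6&\{0,1,3\}&\{0,3,1\}=\ell_6&\{4,2,1\}=\ell_0\\
\bottomrule
\end{array}
\]
Finally, (iii) follows from (\ref{eq-perm}) and
\[
\begin{array}{ll}
\sigma_2^{-1}\sigma_1=(0\,5)(1\,2),&\qquad\sigma_3^{-1}\sigma_2=(0\,3)(5\,6),\\[1mm]
\tau_2^{-1}\tau_1=(1\,6)(4\,5),&\qquad\tau_3^{-1}\tau_2=(1\,5)(2\,3).
\end{array}
\]
\end{proof}

\section{Piecewise affine maps with given Jacobian}\label{app-area}

The idea of passing volume between neighboring simplices, used below, is due to Henriques and Pak \cite{hp}. We include the short planar argument because we need the boundary to stay fixed.

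\begin{lem}\label{lem-area}
Let $Q$ be a triangulated convex polygon. Let $m>0$ be constant on each triangle, with $\int_Qm=|Q|$. Then there is a piecewise affine homeomorphism $\psi$ of $Q$ which fixes $\partial Q$ pointwise and satisfies $|\det D\psi|=m$.
\end{lem}

\begin{proof}
Consider positive densities that are constant on each triangle. Call two of them related if a piecewise affine homeomorphism fixing $\partial Q$ pushes the first measure to the second. This is an equivalence relation, and we must show that $m$ is related to $1$.

Let $abc$ and $abc'$ be adjacent triangles. We first show that any density is related to the one obtained by averaging it over their union. Conjugating by a shear of each triangle parallel to $ab$, which preserves area, we may assume that the segment $cc'$ passes through the midpoint $o$ of $ab$. Move $o$ to a point $o'$ of the open segment $cc'$, keep $a,b,c,c'$ fixed, and extend affinely to the four triangles around $o$. This homeomorphism is the identity on the boundary of the quadrilateral. Its Jacobian is $|co'|/|co|$ on $abc$ and $|c'o'|/|c'o|$ on $abc'$. The ratio of these two numbers takes every positive value as $o'$ varies. When it equals the ratio of the two values of the density, the image measure is uniform on the quadrilateral, as required.

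It follows that two densities are related if they differ by a transfer of mass between adjacent triangles. The adjacency graph of the triangles is connected, so $1-m$ is a finite sum of such transfers. Divide each of them into $N$ equal parts and perform them in $N$ rounds. For large $N$, all intermediate densities are close to the segment from $m$ to $1$, and hence positive. Therefore $m$ is related to $1$.
\end{proof}

\end{document}
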